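\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}

\newcommand{\BB}{\mathfrak B}
\newcommand{\YD}{\mathcal Y}
\newcommand{\GG}{\mathcal G}
\newcommand{\TT}{\mathcal T}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\NN}{\mathbb N}
\DeclareMathOperator{\GKdim}{GKdim}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\id}{id}

\begin{document}
\title[Nichols algebras of polynomial growth]
{Nichols algebras of polynomial growth in positive characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{16T05; 16P40; 16P90; 17B37}

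\keywords{Nichols algebra; Gel'fand-Kirillov dimension; positive
characteristic; noetherian; Weyl groupoid; coideal subalgebra}

\begin{abstract}
Let $\Bbbk$ be an algebraically closed field of characteristic $p>0$,
and let $G$ be a finite group whose commutator subgroup is a
$p$-group, for instance an abelian group. We prove that the Nichols
algebra of a finite dimensional Yetter-Drinfeld module over $\Bbbk G$
is finite dimensional as soon as it has finite Gel'fand-Kirillov
dimension or is noetherian. It follows that, in characteristic $0$,
every Nichols algebra of finite Gel'fand-Kirillov dimension over an
abelian group has finite dimensional reductions to finite fields.
This had been observed for many families by explicit computation.
No classification is used in the proof.
\end{abstract}

\maketitle

\setcounter{section}{-1}
\section{Introduction}

\subsection{}
The Nichols algebra $\BB(V)$ of an $n$-dimensional vector space $V$,
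braided by the flip, is a polynomial algebra in characteristic $0$
and has dimension $p^n$ in characteristic $p$. Cibils, Lauve and
Witherspoon \cite{CLW} found that the Jordan plane collapses in the
same way: in odd characteristic $p$, its braiding has a Nichols
algebra of dimension $p^2$. Andruskiewitsch, Angiono and Heckenberger
\cite{AAH1} later constructed large families of Nichols algebras of
finite Gel'fand-Kirillov dimension over abelian groups in
characteristic $0$. Analogues of many of them have been computed in
positive characteristic \cite{AAH3, ABDF}, by finding a PBW basis in
each case, and these too are finite dimensional.

The examples raise the question whether the collapse always occurs.
Can a Nichols algebra over a finite abelian group in characteristic
$p$ have Gel'fand-Kirillov dimension other than $0$ or $\infty$? The
corresponding Nichols algebras are not classified, so this cannot be
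decided by inspection. Our main result answers the question, for a
somewhat larger class of groups. Throughout, $\Bbbk$ is an
algebraically closed field of characteristic $p>0$.

\begin{theorem}[Corollary \ref{cor4.3}]
\label{thm0.1}
Let $G$ be a finite group whose commutator subgroup is a $p$-group,
and let $V$ be a finite dimensional Yetter-Drinfeld module over
$\Bbbk G$. Then the following are equivalent.
\begin{enumerate}
\item[(1)] $\BB(V)$ is finite dimensional.
\item[(2)] $\GKdim\BB(V)<\infty$.
\item[(3)] $\BB(V)$ is noetherian.
\end{enumerate}
\end{theorem}

There is no restriction on $p$, and $V$ need not be semisimple. The
groups allowed include finite abelian groups, finite $p$-groups and
the affine groups $\mathbb F_{p^n}\rtimes\mathbb F_{p^n}^\times$.

\subsection{}
A unipotent matrix in characteristic $p$ has finite order. Because of
this, Theorem \ref{thm0.1} also applies to infinite abelian groups,
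and it accounts for the examples above.

\begin{corollary}[Corollary \ref{cor4.4}]
\label{cor0.2}
Let $V$ be a finite dimensional Yetter-Drinfeld module over an abelian
group, defined over a field $F$.
\begin{enumerate}
\item[(1)] If $F=\overline{\mathbb F}_p$, then $\GKdim\BB(V)$ is $0$
or $\infty$.
\item[(2)] If $F$ has characteristic $0$ and $\GKdim\BB(V)<\infty$,
then every reduction of $V$ to a finite field has a finite dimensional
Nichols algebra.
\end{enumerate}
\end{corollary}

Thus each Nichols algebra as in (2), whether or not it is on a known
list, produces finite dimensional pointed Hopf algebras in almost all
characteristics.

\subsection{}
All that we need to know about $\BB(V)$ for Theorem \ref{thm0.1} is
that both it and its graded dual are affine, that is, finitely
generated. The theorem is a consequence of the two statements below.
The terminology is explained in \S\ref{sec1.1}.

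\begin{theorem}
\label{thm0.3}
Let $G$ be as in Theorem \ref{thm0.1}, and let $R$ be an affine
connected graded Hopf algebra in the category of Yetter-Drinfeld
modules over $\Bbbk G$.
\begin{enumerate}
\item[(1)] {\rm (Theorem \ref{thm3.2})}
If $\GKdim R<\infty$, then $R$ is noetherian.
\item[(2)] {\rm (Theorem \ref{thm4.2})}
If the graded dual of $R$ is noetherian, then $R$ is finite
dimensional.
\end{enumerate}
\end{theorem}

Part (2) is false in characteristic $0$. It rests on the fact that a
suitable power of a skew derivation is again a skew derivation, and it
is proved by imitating, inside $R$, the chain
$\Bbbk[x]\supset\Bbbk[x^p]\supset\Bbbk[x^{p^2}]\supset\cdots$.

\subsection{}
Part (1) of Theorem \ref{thm0.3} is reduced by degenerations to Nichols
algebras of diagonal type. In characteristic $0$ it was conjectured in
\cite{AAH1} that such an algebra has a finite root system whenever its
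Gel'fand-Kirillov dimension is finite. This was proved in rank two in
\cite{AAH2} and in general by Angiono and Garc\'ia Iglesias \cite{AG},
with the help of the classification of finite root systems. We need
the corresponding fact for roots of unity in characteristic $p$, and
we prove it by a different method in Theorem \ref{thm2.7}. If it failed
in rank two, the reciprocal of the Hilbert series would be a very
sparse infinite product whose coefficients vanish on a whole residue
class. We show that no such product exists.

For recent work on the relation between noetherianity and growth of
Nichols algebras, see \cite{AHV}. Our methods do not reach arbitrary
finite groups, for which the question remains open; see
\S\ref{sec5.3}.

\subsection{}
Section \ref{sec1} fixes notation and gives three elementary lemmas.
Diagonal braidings are treated in Section \ref{sec2}. Theorem
\ref{thm0.3}(1) is proved in Section \ref{sec3}. Section \ref{sec4}
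contains the proof of Theorem \ref{thm0.3}(2), which is independent of
Sections \ref{sec2} and \ref{sec3}, followed by the proofs of Theorem
\ref{thm0.1} and its corollaries. In Section \ref{sec5} we comment on
the hypotheses and pose two questions.

\section{Preliminaries}
\label{sec1}

\subsection{Definitions and standard facts}
\label{sec1.1}
Noetherian means left and right noetherian. We write $\Delta$,
$\epsilon$ and $S$ for the coproduct, counit and antipode, and $R^+$
for the augmentation ideal of $R$. If $L$ is a Hopf algebra with
bijective antipode, then $\YD_L$ is the braided category of left
Yetter-Drinfeld modules over $L$. Its objects are the left modules and
left comodules, with coaction $\delta(v)=v_{-1}\otimes v_0$, such that
\begin{equation}
\label{E1.0.1}\tag{E1.0.1}
\delta(h\cdot v)=h_1v_{-1}S(h_3)\otimes h_2\cdot v_0 .
\end{equation}
The braiding is $v\otimes w\mapsto v_{-1}\cdot w\otimes v_0$. For a
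group $G$ we abbreviate $\YD_{\Bbbk G}$ to $\YD_G$.

\begin{definition}
A \emph{connected graded Hopf algebra} in $\YD_L$ is a graded Hopf
algebra $R=\bigoplus_{n\geq0}R_n$ in $\YD_L$ with $R_0=\Bbbk$ and every
$R_n$ finite dimensional. It has \emph{polynomial growth} if
$\dim R_{\leq n}=O(n^d)$ for some $d$. When $R$ is affine, this says
that $\GKdim R<\infty$.
\end{definition}

The following facts can be found in \cite{AS, HS}.
\begin{enumerate}
\item[(P1)] The bosonization $R\#L$ is a graded Hopf algebra with $L$
in degree $0$. Suppose that $L$ is finite dimensional. Then every
locally finite $\NN$-graded Hopf algebra with $L$ in degree $0$ has this
form. Moreover $R\#L$ is free of finite rank over $R$ on each side, so
that it is noetherian if and only if $R$ is.
\item[(P2)] The Nichols algebra $\BB(V)$ is generated by
$\BB(V)_1=V$. If $R$ is generated by $R_1=V$, then $\id_V$ extends to a
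surjective Hopf algebra map $R\to\BB(V)$. The dimension of $\BB(V)_n$
is the rank of the quantum symmetrizer on $V^{\otimes n}$, and the
algebra $\BB(V)$ depends only on the braiding of $V$.
\item[(P3)] The graded dual $R^*$ is a connected graded Hopf algebra in
$\YD_L$, with product transposed from the coproduct of $R$. As algebras,
$R^{**}\cong R$ and $\BB(V)^*\cong\BB(V^*)$.
\end{enumerate}

Let $A$ be a finite abelian group of order prime to $p$. Every object
of $\YD_A$ has a basis of vectors $v$ such that $\delta(v)=g\otimes v$
and $A$ acts on $v$ by a character $\psi$. We call
$(g,\psi)\in A\times\widehat A$ the \emph{type} of $v$. Types $(g,\psi)$
and $(g',\psi')$ are \emph{orthogonal} if $\psi(g')\psi'(g)=1$.

\subsection{Filtrations and primitive elements}

\begin{lemma}
\label{lem1.2}
Let $H$ be a locally finite $\NN$-graded algebra, with an increasing or
decreasing algebra filtration by graded subspaces which is finite on
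each $H_n$. Then $\gr H$, with the grading inherited from $H$, has the
same Hilbert series as $H$. If $\gr H$ is noetherian, so is $H$.
\end{lemma}

\begin{proof}
The map $J\mapsto\gr J$ on graded one-sided ideals preserves inclusions
and Hilbert series, so it preserves strict inclusions. An $\NN$-graded
algebra is noetherian if its graded one-sided ideals satisfy the
ascending chain condition.
\end{proof}

A right ideal $J$ of finite codimension in an affine algebra $H$ is
finitely generated. Indeed, if $H=U\oplus J$ with $1\in U$, and $X$ is a
finite generating set of $H$, then the $J$-components of $UX$ generate
$J$.

\begin{lemma}
\label{lem1.3}
Let $I$ be a Hopf ideal of finite codimension in an affine Hopf algebra
$H$, and put $L=H/I$. Then $\bigoplus_n I^n/I^{n+1}\cong K\#L$, where
$K$ is a connected graded Hopf algebra in $\YD_L$ generated by $K_1$.
\end{lemma}

\begin{proof}
The left side is a graded Hopf algebra generated in degrees $0$ and
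$1$. It is locally finite because $I$ is a finitely generated right
ideal. So (P1) applies, and $K_nL=(K_1L)^n=K_1^nL$ gives $K_n=K_1^n$.
\end{proof}

\begin{lemma}
\label{lem1.4}
Let $y_1,\dots,y_m$ be linearly independent primitive elements of a
Hopf algebra in $\YD_A$, each having a type. Then the $2^m$ products
$y_{i_1}\cdots y_{i_r}$ with $i_1<\dots<i_r$ are linearly independent.
\end{lemma}

\begin{proof}
The map $(\id-\epsilon)^{\otimes r}\Delta^{(r-1)}$ kills products of
fewer than $r$ primitive elements. It sends $y_{i_1}\cdots y_{i_r}$ to
a combination, with nonzero coefficients, of the permutations of
$y_{i_1}\otimes\dots\otimes y_{i_r}$. Apply it to a linear relation,
with $r$ the greatest length which occurs.
\end{proof}

\section{Nichols algebras of diagonal type}
\label{sec2}

\subsection{Roots and chambers}
\label{sec2.1}
In this section $V$ has basis $x_1,\dots,x_\theta$ and braiding
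$x_i\otimes x_j\mapsto q_{ij}x_j\otimes x_i$, where $q_{ij}^\ell=1$ for
some $\ell\geq1$ and all $i,j$. Put $B=\BB(V)$. Let
$\Lambda=\ZZ^\theta$, with standard basis
$E_0=(\alpha_1,\dots,\alpha_\theta)$, and let $\chi$ be the bicharacter
with $\chi(\alpha_i,\alpha_j)=q_{ij}$. For $\eta=\sum\eta_i\alpha_i$ set
$\hgt\eta=\sum\eta_i$ and $|\eta|=\sum|\eta_i|$.

Given an ordered basis $E=(e_1,\dots,e_\theta)$ of $\Lambda$, let $B_E$
be the Nichols algebra with braiding matrix $(\chi(e_i,e_j))$. It is
$\Lambda$-graded, with generators of degrees $e_i$; denote its Hilbert
series by $h_E=\sum_\eta\dim(B_E)_\eta\,t^\eta$. Fix $i$ and put
$q=\chi(e_i,e_i)$. Let $N_i$ be the order of $q$ if $q\neq1$, and let
$N_i=p$ if $q=1$. The $i$th generator of $B_E$ is then nilpotent of
index $N_i$. For $j\neq i$ let $m_{ij}$ be the least $m\geq0$ such that
$$m=N_i-1\qquad\text{or}\qquad q^m\chi(e_i,e_j)\chi(e_j,e_i)=1.$$
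The \emph{reflection} $s_iE$ is obtained by replacing $e_i$ by $-e_i$,
and $e_j$ by $e_j+m_{ij}e_i$ for $j\neq i$. The integers $m_{ij}$, for
this $i$, are the same for $s_iE$ as for $E$, so $s_is_iE=E$.

Part (1) of the next theorem follows from Kharchenko's PBW theorem
\cite{Kh}. Part (2) is Heckenberger's reflection theorem \cite{He};
see \cite{AHS} and, for an account over an arbitrary field,
\cite[Chapters 13--15]{HS}.

\begin{theorem}
\label{thm2.1}
Keep the above notation.
\begin{enumerate}
\item[(1)] $h_E$ is a product of series
$\sum_{0\leq r<N}t^{r\beta}$, where $0\neq\beta\in\NN E$ and
$2\leq N\leq\infty$.
\item[(2)] There is a $\Lambda$-graded vector space $K$ with
isomorphisms of graded vector spaces
$$B_E\cong K\otimes\Bbbk[x]/(x^{N_i}),\qquad
B_{s_iE}\cong K\otimes\Bbbk[y]/(y^{N_i}),$$
where $\deg x=e_i$ and $\deg y=-e_i$.
\end{enumerate}
\end{theorem}

A \emph{chamber} is a basis obtained from $E_0$ by a sequence of
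reflections. By (2), if $B$ is finite dimensional or has polynomial
growth, then the same is true of $B_E$ for every chamber $E$.

Group together the factors in (1) whose exponents lie on the same ray.
The resulting \emph{ray factors} are determined by $h_E$, since the
logarithm of each is the part of $\log h_E$ supported on its ray. Let
$\Phi_E^+$ consist of the lowest nonzero exponents of the nontrivial
ray factors. Writing $\bar\beta$ for the primitive lattice vector on
the ray of $\beta$, we have
\begin{equation}
\label{E2.1.1}\tag{E2.1.1}
h_E=\prod_{\beta\in\Phi_E^+}P_\beta(t^{\bar\beta}),\qquad
P_\beta\in1+z\NN[[z]].
\end{equation}
Here $E\subseteq\Phi_E^+\subseteq\NN E$ and
$P_{e_i}=1+z+\dots+z^{N_i-1}$. By (2), passing from $E$ to $s_iE$
changes only the ray factors at $\pm e_i$, so that
\begin{equation}
\label{E2.1.2}\tag{E2.1.2}
\Phi^+_{s_iE}=(\Phi_E^+\setminus\{e_i\})\cup\{-e_i\}.
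\end{equation}
Hence the set of \emph{roots} $\Phi=\Phi_E^+\cup-\Phi_E^+$ and the
series $P_\beta=P_{-\beta}$ do not depend on the chamber $E$. We write
$\Phi^+$ and $h$ for $\Phi^+_{E_0}$ and $h_{E_0}$. If $J$ is a subset of
a chamber $E$, then the part of $B_E$ with degrees in $\ZZ J$ is the
Nichols algebra $B_J$, and its set of roots is $\Phi\cap\ZZ J$.

Let $\TT$ be the set of linear maps $f:\Lambda\to\mathbb R$ which are
negative on only finitely many elements of $\Phi^+$. This is the Tits
cone, studied for Weyl groupoids in \cite{CMW}. The next lemma is
standard.

\begin{lemma}
\label{lem2.2}
Keep the above notation.
\begin{enumerate}
\item[(1)] $f\in\TT$ if and only if $f\geq0$ on some chamber.
\item[(2)] $B$ is finite dimensional if and only if there are finitely
many chambers. In that case $\Phi$ is finite and every root belongs to
a chamber.
\end{enumerate}
\end{lemma}

\begin{proof}
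If $f(e_i)<0$, then by \eqref{E2.1.2} replacing $E$ by $s_iE$ removes
$e_i$ from $\{\beta\in\Phi_E^+\mid f(\beta)<0\}$ and adds nothing. This
gives (1), since $\Phi_E^+$ and $\Phi^+$ differ by a finite set.

If $B$ is finite dimensional then $\Phi$ is finite, so there are
finitely many chambers. Conversely, assume that there are finitely many
chambers, and apply the above procedure to $f=-\hgt$, starting from
$E_0$. Each step removes an element of a chamber, so the procedure
stops, and by then it has removed all of $\Phi^+$. Thus $\Phi$ is finite,
each root lies in a chamber, and \eqref{E2.1.1} is a finite product of
polynomials.
\end{proof}

Let $\GG$ be the group of automorphisms of $\Lambda$ which preserve
$\chi$ and the set of chambers. An element $M\in\GG$ carries $h_E$ to
$h_{ME}$, so it preserves $\Phi$ and satisfies $P_{M\beta}=P_\beta$.
Two chambers with the same braiding matrix lie in the same $\GG$-orbit,
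and only finitely many matrices are possible. So $\GG$ acts freely, with
finitely many orbits, on the vertices of the connected, locally finite
graph of chambers and reflections. Therefore $\GG$ is finitely
generated, and it is infinite if $B$ is infinite dimensional.

\subsection{A restriction on the Hilbert series}
The following lemma is a form of the Casimir argument in Lie algebra
homology \cite{GL}, with the Casimir operator replaced by the Drinfeld
element \cite{Dr}. The condition it gives on defining relations appears
in \cite{Fa}.

\begin{lemma}
\label{lem2.3}
If the coefficient of $t^\eta$ in $1/h$ is nonzero, then
$\chi(\eta,\eta)=\prod_iq_{ii}^{\eta_i}$.
\end{lemma}

\begin{proof}
The coefficient is $\sum_n(-1)^n\dim\Tor^B_n(\Bbbk,\Bbbk)_\eta$, so
$T:=\Tor^B_\bullet(\Bbbk,\Bbbk)_\eta$ is nonzero. Let
$\Gamma=\{g_\mu\mid\mu\in\Lambda\}$ be a multiplicative copy of
$\Lambda$, and form $H=B\#\Bbbk\Gamma$, in which
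$$g_\mu x_jg_\mu^{-1}=\chi(\mu,\alpha_j)x_j,\qquad
\Delta(x_j)=x_j\otimes1+g_{\alpha_j}\otimes x_j,\qquad
S^2(x_j)=q_{jj}^{-1}x_j.$$
Grade $H$ by $\Lambda$ with $\Gamma$ in degree $0$, and let
$\pi:H\to\Bbbk\Gamma$ be the projection.

For $X\in\YD_H$ define $u:X\to X$ by $u(v)=S(v_{-1})\cdot v_0$. This map
commutes with morphisms, and \eqref{E1.0.1} gives
$u(a\cdot v)=S^2(a)\cdot u(v)$ for $a\in H$. The free module
$H\otimes X$ is an object of $\YD_H$ with coaction
$a\otimes v\mapsto a_1v_{-1}S(a_3)\otimes a_2\otimes v_0$, and the action
$H\otimes X\to X$ is a morphism. By iteration the bar resolution
$C_n=H^{\otimes(n+1)}$ of $\Bbbk$ becomes a complex in $\YD_H$. It is a
free resolution over $B$, so $T$ is the homology of $C/B^+C$ in degree
$\eta$.

If $v\in C$ has degree $\eta$, then
$(\pi\otimes\id)\delta(v)=g_\eta\otimes v$. As $\ker\pi=B^+H$, it
follows that $u$ and $g_\eta^{-1}$ induce the same map on $T$.

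Now let $\psi$ be a character of $\Lambda$, and let $\sigma_\psi$ be the
automorphism of $B$ acting by $\psi(\mu)$ in degree $\mu$. By the
comparison theorem, all $\sigma_\psi$-semilinear chain maps $C\to C$
lifting $\id_\Bbbk$ induce the same map on $\Tor$. One of them is
multiplication by $\psi(\mu)$ in each degree $\mu$, so all of them act
on $T$ by $\psi(\eta)$. Therefore $u$ acts on $T$ by
$\prod_iq_{ii}^{-\eta_i}$, and $g_\eta^{-1}$ acts by
$\chi(\eta,\eta)^{-1}$.
\end{proof}

\subsection{Sparse infinite products}
In this subsection $\lambda>1$ is a real number, $k$ is a large integer
and $\varepsilon=\lambda^{-k}$. A \emph{holomorphic unit} is a function
of two variables which is holomorphic near $(0,0)$ and nonzero there.

\begin{lemma}
\label{lem2.4}
Let $a>0$ and $b$ be real numbers such that
$d_j:=a\lambda^j+b\lambda^{-j}>0$ for all $j\geq0$. Let
$Q\in\mathbb C[z]$ have constant term $1$, no zeros in the open unit
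disc, and a zero of order $m\geq0$ at $1$. Then there are $D\neq0$ and a
holomorphic unit $\Xi$ such that, for all large $k$,
$$\prod_{j\geq0}Q(e^{-\varepsilon d_j})
=\lambda^{-mk^2/2}\,D^k\,\Xi(\varepsilon,k\varepsilon).$$
If $m=0$ we can take $D=Q(1)$.
\end{lemma}

\begin{proof}
Near $w=0$ write $Q(e^{-w})=c\,w^me^{\varphi(w)}$, with $c\neq0$ and
$\varphi$ holomorphic, $\varphi(0)=0$. Choose an integer $k_0$ so large
that, for $|u|,|v|\leq\lambda^{-k_0}$, this formula holds at $w=au+bv$
and the expansion $\varphi(au+bv)=\sum_{r,s}\varphi_{rs}u^rv^s$
converges absolutely. We split the product at $j=k-k_0$.

For $j=k-k_0+i$ with $i\geq0$ we have
$\varepsilon d_j=a\lambda^{i-k_0}+b\lambda^{k_0-i}\varepsilon^2$. The
product over these $j$ is thus a holomorphic function of $\varepsilon$,
nonzero at $0$.

For $0\leq j<k-k_0$ consider the three factors $c$, $w^m$ and
$e^{\varphi(w)}$ in turn. The first contributes $c^{k-k_0}$. For the
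second,
$$\prod_{j<k-k_0}\varepsilon d_j
=c'\,a^k\lambda^{-k(k+1)/2}
\prod_{i\geq0}\Bigl(1+\frac ba\lambda^{2k_0-2i}\varepsilon^2\Bigr)^{-1}$$
with a nonzero constant $c'$. For the third, put $u_j=\lambda^{j-k}$ and
$v_j=\lambda^{-j-k}$, so that $\varepsilon d_j=au_j+bv_j$. Then
$$\sum_{j<k-k_0}u_j^rv_j^s=
\begin{cases}
(k-k_0)\,\varepsilon^{2r}&\text{if }r=s,\\[2pt]
\dfrac{\lambda^{-k_0r}(\lambda^{k_0}\varepsilon^2)^s-\varepsilon^{r+s}}
{\lambda^{r-s}-1}&\text{if }r\neq s.
\end{cases}$$
The denominators are bounded away from $0$. Hence
$\sum_{j<k-k_0}\varphi(\varepsilon d_j)=f_0(\varepsilon)+kf_1(\varepsilon)$
with $f_0,f_1$ holomorphic near $0$, and $f_1(0)=0$ since
$\varphi_{00}=0$. Its exponential is a holomorphic unit evaluated at
$(\varepsilon,k\varepsilon)$. The lemma follows, with
$D=c\,a^m\lambda^{-m/2}$.
\end{proof}

It matters below that Lemma \ref{lem2.4} is an exact formula, rather
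than an asymptotic expansion.

\begin{lemma}
\label{lem2.5}
For $\iota$ in a finite set, let $m_\iota\in\NN$, let
$D_\iota\in\mathbb C^\times$ and let $\Xi_\iota$ be a holomorphic unit.
Suppose that
$$\sum_\iota\lambda^{m_\iota k^2/2}D_\iota^{-k}\,
\Xi_\iota(\varepsilon,k\varepsilon)=0$$
for all large $k$. Then for each $\iota$ there are $\kappa\neq\iota$ and
$i\in\NN$ with $m_\kappa=m_\iota$ and $D_\iota=D_\kappa\lambda^i$.
\end{lemma}

\begin{proof}
Put $Z_m(k)=\sum_{m_\iota=m}D_\iota^{-k}\Xi_\iota(\varepsilon,k\varepsilon)$.
The Taylor series of the $\Xi_\iota$ converge absolutely for large $k$.
Regrouping them gives $Z_m(k)=\sum_\mu A_{m,\mu}(k)\mu^k$, where $\mu$
runs over the numbers $D_\iota^{-1}\lambda^{-i}$ and each $A_{m,\mu}$ is
a polynomial.

Suppose that some $A_{m,\mu}$ is nonzero, and let $\mu_0$ be the largest
modulus of such a $\mu$. The terms with $|\mu|=\mu_0$ form a nonzero
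exponential polynomial, which is not $O(\rho^k)$ for any $\rho<\mu_0$.
By Taylor's theorem, the sum of the other terms is $O(\rho^k)$ for some
$\rho<\mu_0$. Consequently, if $Z_m(k)=O(\rho^k)$ for every $\rho>0$,
then all the $A_{m,\mu}$ vanish and $Z_m(k)=0$ for large $k$.

The hypothesis reads $\sum_m\lambda^{mk^2/2}Z_m(k)=0$, and each $Z_m$
grows at most exponentially. So the last paragraph applies to the
largest $m$, and then by descending induction to every $m$. Finally,
the contribution of $\iota$ to $A_{m_\iota,D_\iota^{-1}}$ is the nonzero
constant $\Xi_\iota(0,0)$. Some other index must therefore contribute.
\end{proof}

\subsection{Polynomial growth}

\begin{lemma}
\label{lem2.6}
Suppose that $B$ has polynomial growth.
\begin{enumerate}
\item[(1)] The number of roots $\beta$ with $|\beta|\leq n$ is
$O(\log n)$.
\item[(2)] Let $M\in\GG$ have infinite order. Then $M$ has at least one,
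and only finitely many, infinite orbits on $\Phi$. If $\beta$ lies in
one of them, then $|M^j\beta|\geq c\,\rho^{|j|}$ for some $c>0$,
$\rho>1$ and all $j\in\ZZ$. In particular, $M$ is not unipotent.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) If $r$ positive roots have height at most $n$, then \eqref{E2.1.1}
gives $2^r\leq\dim B_{\leq nr}=O((nr)^d)$. Hence $r=O(\log n)$.

(2) There is an infinite orbit because $\Phi$ contains a basis. If $C$
is the operator norm of $M$, then each infinite orbit has at least
$\log_Cn-O(1)$ elements of norm at most $n$. By (1), there are finitely
many such orbits. Suppose that $\beta$ has an infinite orbit, but has no
component in the generalized eigenspaces for eigenvalues of modulus
greater than $1$. Then the distinct roots $M^j\beta$, $j\geq0$, have
norms bounded by a polynomial in $j$, contrary to (1). This gives the
estimate for $j\geq0$, and we apply the same argument to $M^{-1}$.
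\end{proof}

\begin{theorem}
\label{thm2.7}
Let $V$ be a braided vector space of diagonal type over $\Bbbk$ whose
braiding matrix consists of roots of unity. If $B=\BB(V)$ has polynomial
growth, then it is finite dimensional.
\end{theorem}

\begin{proof}
We use induction on $\theta$, the case $\theta=1$ being clear. Assume
that $B$ is infinite dimensional. Then $\Phi$ and $\GG$ are infinite.
Being an infinite subgroup of $GL_\theta(\ZZ)$, the group $\GG$ has an
element of infinite order.

\medskip\noindent
{\bf Case 1:} $\theta=2$. Take $M\in\GG$ of infinite order. By Lemma
\ref{lem2.6}(2), after replacing $M$ by a power we may assume that
$M\equiv1\pmod\ell$ and that its eigenvalues are $\lambda$ and
$\lambda^{-1}$ with $\lambda>1$. These are conjugate quadratic
irrationals. All orbits of $M$ on $\Phi$ are infinite, so there are
finitely many. The height of $M^j\beta$ is a linear combination of
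$\lambda^j$ and $\lambda^{-j}$, so it changes sign at most once, and its
absolute value $|M^j\beta|$ tends to infinity as $j\to\pm\infty$. It
follows that $\Phi^+$ is the disjoint union of finitely many sequences
$(\beta_{\nu,j})_{j\geq0}$ such that, for each $\nu$,
\begin{enumerate}
\item[(a)] $|\bar\beta_{\nu,j}|=a_\nu\lambda^j+b_\nu\lambda^{-j}$ with
$a_\nu>0$;
\item[(b)] the series $P_\nu:=P_{\beta_{\nu,j}}$ and the class
$\gamma_\nu$ of $\bar\beta_{\nu,j}$ in $\Lambda/\ell\Lambda$ are
independent of $j$.
\end{enumerate}

Each $P_\nu$ is a polynomial. For suppose that finitely many of its
coefficients have sum $r$. The first $n$ terms of the sequence then give
$r^n\leq\dim B_{\leq C\lambda^n}=O(\lambda^{dn})$ for a constant $C$, so
$r\leq\lambda^d$. By Theorem \ref{thm2.1}(1) the zeros of $P_\nu$ are
roots of unity. Hence $h$ is holomorphic and has no zeros on the open
unit polydisc, and the series $1/h$ converges there.

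For a complex character $\psi$ of $\Lambda/\ell\Lambda$ and $s>0$, put
$$F_\psi(s)=h\bigl(\psi(\alpha_1)e^{-s},\psi(\alpha_2)e^{-s}\bigr)^{-1}
=\prod_\nu\prod_{j\geq0}
P_\nu\bigl(\psi(\gamma_\nu)e^{-s|\bar\beta_{\nu,j}|}\bigr)^{-1}.$$
We have $q_{12}q_{21}\neq1$, since otherwise there would be just four
chambers. By Lemma \ref{lem2.3}, the coefficient of $t^\eta$ in $1/h$ is
therefore zero whenever $\eta\equiv\alpha_1+\alpha_2\pmod\ell$. That is,
\begin{equation}
\label{E2.7.1}\tag{E2.7.1}
\sum_\psi\psi(\alpha_1+\alpha_2)^{-1}F_\psi(s)=0.
\end{equation}
By Lemma \ref{lem2.4},
$$F_\psi(\lambda^{-k})=\lambda^{m_\psi k^2/2}D_\psi^{-k}\,
\Xi_\psi(\varepsilon,k\varepsilon)$$
for holomorphic units $\Xi_\psi$, where
$D_\psi=\prod_\nu P_\nu(\psi(\gamma_\nu))$ whenever $m_\psi=0$. For the
trivial character, $m_1=0$ and $D_1=\prod_\nu P_\nu(1)$ is a positive
integer. Lemma \ref{lem2.5}, applied to \eqref{E2.7.1}, now yields
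$\psi\neq1$ and $i\geq0$ with $m_\psi=0$ and
\begin{equation}
\label{E2.7.2}\tag{E2.7.2}
D_1=D_\psi\lambda^i.
\end{equation}

The $P_\nu$ have nonnegative integer coefficients, so every Galois
conjugate of $D_\psi$ has modulus at most $D_1$. Applying to
\eqref{E2.7.2} an automorphism of $\overline{\mathbb Q}$ which sends
$\lambda$ to $\lambda^{-1}$, we see that $i=0$ and $D_\psi=D_1$. But
$\psi(\alpha_j)\neq1$ for $j=1$ or $2$. The sequence containing
$\alpha_j$ has $P_\nu=1+z+\dots+z^{N_j-1}$ with $N_j\geq2$, so
$|P_\nu(\psi(\gamma_\nu))|<P_\nu(1)$. Hence $|D_\psi|<D_1$, a
contradiction.

\medskip\noindent
{\bf Case 2:} $\theta\geq3$. Let $0\neq f\in\TT$. Choose a chamber $E$ on
which $f\geq0$, and put $J=\{e\in E\mid f(e)=0\}$. The roots killed by $f$
are those of $B_J$, which is finite dimensional by induction. Thus
\begin{equation}
\label{E2.7.3}\tag{E2.7.3}
\text{a nonzero element of $\TT$ vanishes on only finitely many roots.}
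\end{equation}
Let $\mathcal E$ be the set of chambers obtained from $E$ by successive
reflections at elements of $\ZZ J$. On each of them $f$ is zero at the
elements in $\ZZ J$ and positive at the others. By Lemma
\ref{lem2.2}(2) for $B_J$,
\begin{equation}
\label{E2.7.4}\tag{E2.7.4}
\text{each root killed by $f$ belongs to a chamber on which $f\geq0$.}
\end{equation}
The set $\mathcal E$ is finite: a chamber $E'\in\mathcal E$ is determined
up to order by $\Phi^+_{E'}$, and this differs from $\Phi_E^+$ only
within the finite set $\Phi\cap\ZZ J$. So if $f'$ is close to $f$, it is
positive on all elements outside $\ZZ J$ of all chambers in $\mathcal E$.
The procedure in the proof of Lemma \ref{lem2.2}, applied to $f'$ and
started at $E$, then stays in $\mathcal E$ and stops. Hence $f'\in\TT$,
and $\TT\setminus\{0\}$ is open.

Next we show that an element $M\in\GG$ of infinite order fixes only
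finitely many roots. Write $\Lambda\otimes\mathbb R=U_0\oplus U$, with
both summands $M$-stable, where $U_0$ carries exactly the eigenvalues of
modulus $1$. Let $f$ be the projection onto $U$ followed by $\hgt$. The
$U_0$-component of $M^j\beta$ is polynomially bounded in $j$. By Lemma
\ref{lem2.6}(2), $f$ is therefore positive on all but finitely many of
the positive roots with infinite orbit. It vanishes on the roots with
finite orbit, since these lie in $U_0$. So $0\neq f\in\TT$, and the claim
follows from \eqref{E2.7.3}.

An element of $\GG$ of word length at most $n$ sends $E_0$ to a tuple of
roots of norm at most $C^n$, for a constant $C$. By Lemma
\ref{lem2.6}(1) there are $O(n^\theta)$ such elements. So $\GG$ is
virtually nilpotent, by Gromov's theorem \cite{Gr}. Choose a torsion-free
nilpotent subgroup $\GG_0$ of finite index with connected Zariski
closure. Its commutators are unipotent by the Lie-Kolchin theorem, so
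$\GG_0$ is abelian by Lemma \ref{lem2.6}(2). Some $\beta\in E_0$ has an
infinite $\GG_0$-orbit, and an element of $\GG_0$ which fixes $\beta$
fixes every point of this orbit. By the previous paragraph, the
stabilizer of $\beta$ in $\GG$ is finite. As $\GG$ has finitely many
orbits on chambers, $\beta$ belongs to only finitely many chambers.

Put $Y=\{f\in\TT\mid f(\beta)=0\}$. By \eqref{E2.7.4}, $Y$ is a finite
union of closed cones. So $Y\setminus\{0\}$ is nonempty, open and closed
in $\beta^\perp\setminus\{0\}$, which is connected because
$\theta\geq3$. Hence $Y=\beta^\perp$, and there is $f\neq0$ with both $f$
and $-f$ in $\TT$. This $f$ vanishes on almost all of the infinite set
$\Phi$, contradicting \eqref{E2.7.3}.
\end{proof}

\subsection{Repeated types}

\begin{lemma}
\label{lem2.8}
Let $A$ be a finite abelian group of order prime to $p$, and let
$V\in\YD_A$ with $\dim\BB(V)<\infty$. A type which occurs at least four
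times in $V$ is orthogonal to every type occurring in $V$.
\end{lemma}

\begin{proof}
Assigning types to the $\alpha_i$ defines a homomorphism
$\Lambda\to A\times\widehat A$, so every root has a type. We use
repeatedly that $B_J$ is finite dimensional for every subset $J$ of a
chamber.

Suppose first that three elements of a chamber have the same type, and
that this type is not orthogonal to itself. Their braiding matrix has
all its entries equal to some $q$ of order $N\geq3$, so that $m_{ij}=N-2$.
Reflections do not change this matrix. The chambers of this rank three
system are then an orbit of the Weyl group of the $3\times3$ Cartan
matrix with off-diagonal entries $2-N$. That group is infinite, contrary
to Lemma \ref{lem2.2}(2).

If the lemma fails, we may therefore pass to a braided subspace and
assume that $E_0$ is a \emph{star}. By this we mean a chamber
$(x,w_1,\dots,w_4)$ in which the $w_i$ have the same type and the same
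height, and their type is not orthogonal to that of $x$. By the first
paragraph, the type of the $w_i$ in a star is orthogonal to itself.
Reflecting a star at $x$, or at each of the $w_i$ in turn, gives
$$(-x,\,w_1+bx,\dots,w_4+bx)\qquad\text{or}\qquad
\Bigl(x+a\sum_iw_i,\,-w_1,\dots,-w_4\Bigr)$$
with $a,b\geq1$, and these are again stars. Perform the two operations
alternately, beginning with the first. Just before the $n$th operation,
let $y_n$ be $\hgt x$ if $n$ is odd and $2\hgt w_1$ if $n$ is even. Then
$y_1=1$, $y_2\geq4$, and $y_{n+1}\geq2y_n-y_{n-1}$ whenever $y_n>0$. So
$(y_n)$ is strictly increasing and $\Phi$ is infinite, a contradiction.
\end{proof}

\section{Polynomial growth and the noetherian property}
\label{sec3}

\subsection{Abelian groups of order prime to $p$}
The last step of the next proof adapts an argument of Smith \cite{Sm}
on the growth of enveloping algebras.

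\begin{proposition}
\label{pro3.1}
Let $A$ be a finite abelian group of order prime to $p$. Every affine
connected graded Hopf algebra $R$ in $\YD_A$ of polynomial growth is
noetherian.
\end{proposition}

\begin{proof}
We call the given grading of $R$ the \emph{weight}. All the associated
graded algebras below inherit it. Put $V(R)=R^+/(R^+)^2$. Let
$\Sigma(R)$ be the subgroup of $A\times\widehat A$ generated by the types
in $V(R)$. Let $\nu(R)$ be the number of these types, counted with
multiplicity, which are not orthogonal to all of $\Sigma(R)$.

The $R^+$-adic associated graded algebra of $R$ maps onto $\BB(V(R))$ by
(P2). So $\BB(V(R))$ has polynomial growth, and it is finite dimensional
by Theorem \ref{thm2.7}. By Lemma \ref{lem2.8}, $\nu(R)\leq3|A|^2$.

Suppose that the proposition is false. Choose a counterexample $R$ with
$\Sigma:=\Sigma(R)$ as large as possible and, subject to this, with
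$\nu(R)$ as large as possible. Write $V=V(R)$ and $B=\BB(V)$. By Lemma
\ref{lem1.2} we may replace $R$ by its $R^+$-adic associated graded
algebra, and so assume that there is a surjective Hopf algebra map
$R\to B$ which preserves weights.

\medskip\noindent
{\bf Step 1: a second counterexample.} Put $H=R\#\Bbbk A$ and
$L=B\#\Bbbk A$, and let $I$ be the kernel of $H\to L$. It has finite
codimension and lies in positive weights. By Lemma \ref{lem1.3}, the
$I$-adic associated graded algebra of $H$ is $K\#L$, where $K$ is
generated by a finite dimensional object $W=K_1$ of $\YD_L$ consisting
of primitive elements.

Choose a composition series $W^1\subset\dots\subset W^r=W$ of
weight-graded objects of $\YD_L$. Filter $K$ by the subobjects
$$\sum_{i_1+\dots+i_n\leq m}W^{i_1}\cdots W^{i_n},\qquad m\geq0.$$
Since $W$ is primitive and the braiding is natural, this filtration is
compatible with the coproduct. The associated graded object $K'$ is a
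Hopf algebra in $\YD_L$, generated by the semisimple object $W'=\gr W$.
The Hopf algebra $K'\#L$ has $\Bbbk A$ in weight $0$, so it equals
$R'\#\Bbbk A$, where $R'=K'B\cong K'\otimes B$. By Lemma \ref{lem1.2} and
(P1), $R'$ is again a counterexample.

If $x\in V$ has type $(g_x,\psi_x)$ and $w\in W'$, then
$xw=x\cdot w+(g_x\cdot w)x$ in $R'$. It follows that
$$V(R')\cong V\oplus W'/(B^+\cdot W').$$
By the choice of $R$, every type in $W'/(B^+\cdot W')$ belongs to
$\Sigma$ and is orthogonal to $\Sigma$.

\medskip\noindent
{\bf Step 2: the braiding of $K'$ is symmetric.} Let $X$ be a simple
summand of $W'$. Its component of lowest weight is an object of $\YD_A$.
Choose a nonzero vector $w$ in it, of type $(g,\psi)$, say. By Step 1
this type lies in $\Sigma$ and is orthogonal to $\Sigma$. For $x$ as
above, \eqref{E1.0.1} gives
$$\delta(x\cdot w)
=\bigl(1-\psi_x(g)\psi(g_x)\bigr)\,xg\otimes w+g_xg\otimes x\cdot w
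=g_xg\otimes x\cdot w.$$
So $V\cdot w$ is a subcomodule. The submodule it generates is a graded
subobject of $X$ which does not contain $w$, and is therefore zero. Thus
$X=\Bbbk w$, and $L$ acts and coacts on $W'$, and hence on $K'$, through
$\Bbbk A$. So $K'$ is a Hopf algebra in $\YD_A$ in which any two types
are orthogonal.

\medskip\noindent
{\bf Step 3: $K'$ is noetherian.} For $y,z\in K'$ of types $(g,\psi)$ and
$(g',\psi')$, put $[y,z]=yz-\psi'(g)zy$. By Step 2, $[y,z]$ is primitive
if $y$ and $z$ are. Define $\mathfrak g_1=W'$ and
$\mathfrak g_{n+1}=[W',\mathfrak g_n]$. These spaces of primitive
elements lie in distinct components $K'_n$, and $\mathfrak g_n$ has
weight at most $cn$ for a constant $c$. If they were all nonzero, Lemma
\ref{lem1.4} would give $2^m$ linearly independent elements of weight at
most $cm^2$ for every $m$, contradicting polynomial growth. So
$\mathfrak g_n=0$ for large $n$.

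An element of $\mathfrak g_n$ which has a type is normal modulo the ideal
generated by $\mathfrak g_{n+1}$. Hence the augmentation ideal of $K'$ is
generated by a finite normalizing sequence of homogeneous elements. By
\cite[Lemma 8.2]{ATV}, a connected graded algebra is noetherian if its
factor by a homogeneous normal element of positive degree is noetherian.
So $K'$ is noetherian. By (P1) so are $K'\#L$ and $R'$, which contradicts
Step 1.
\end{proof}

\subsection{Groups with a normal Sylow subgroup}
\label{sec3.2}
From now on $G$ is a finite group whose commutator subgroup is a
$p$-group. Thus $G$ has a normal Sylow $p$-subgroup, and the factor group
$A$ is abelian of order prime to $p$. The kernel of $\Bbbk G\to\Bbbk A$
is nilpotent, so every simple $\Bbbk G$-module is given by a character
of $A$. Degenerating along this nilpotent ideal to reach a diagonal
braiding is a device used in \cite{AA, HMV}.

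\begin{theorem}
\label{thm3.2}
Every affine connected graded Hopf algebra $R$ in $\YD_G$ of polynomial
growth is noetherian.
\end{theorem}

\begin{proof}
Let $H=R\#\Bbbk G$, and let $I$ be the kernel of
$H\to\Bbbk G\to\Bbbk A$. By Lemma \ref{lem1.3}, the $I$-adic associated
graded algebra of $H$ is $K\#\Bbbk A$ for an affine connected graded Hopf
algebra $K$ in $\YD_A$. If $R$ is generated in degrees at most $c$, then
$H_{\geq cn}\subseteq I^n$. So $\dim H/I^n$ is polynomially bounded, and
$K$ is noetherian by Proposition \ref{pro3.1}. The ideal $I$ is graded,
and it is nilpotent modulo each $H_{>n}$. Lemma \ref{lem1.2} and (P1) now
show that $H$ and $R$ are noetherian.
\end{proof}

\section{Proof of Theorem \ref{thm0.1}}
\label{sec4}

\subsection{Descending chains of coideal subalgebras}
Let $G$ and $A$ be as in \S\ref{sec3.2}, and let $R$ be a connected
graded Hopf algebra in $\YD_G$. The $G$-grading of $R$ induces an
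$A$-grading, whose components are $G$-stable. Call a subalgebra
$K\subseteq R$ \emph{admissible} if it is affine, infinite dimensional,
$G$-stable and $(\NN\times A)$-graded, and
$\Delta(K)\subseteq K\otimes R$. We do not require $K$ to be $G$-graded.

\begin{lemma}
\label{lem4.1}
Every admissible subalgebra $K$ properly contains another.
\end{lemma}

\begin{proof}
Let $m$ be the highest degree in which $K^+/(K^+)^2$ is nonzero, and
choose $a\in A$ such that its component of degree $(m,a)$ is nonzero.
This component has a one-dimensional factor module, given by some
$\psi\in\widehat A$. So there is a nonzero linear form $\phi$ on $K$,
supported in degree $(m,a)$, such that
$$\phi(yz)=\phi(y)\epsilon(z)+\epsilon(y)\phi(z),\qquad
\phi(g\cdot y)=\psi(g)\phi(y)$$
for $y,z\in K$ and $g\in G$. Fix $x\in K$ of degree $(m,a)$ with
$\phi(x)=1$, and put $q=\psi(a)$.

Let $\sigma$ be the automorphism of $R$ which acts by $\psi(b)$ in
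$A$-degree $b$; it preserves $K$. Define
$\partial=(\phi\otimes\id)\Delta:K\to R$. Since $\Delta$ is an algebra
map into the braided tensor product,
\begin{equation}
\label{E4.1.1}\tag{E4.1.1}
\partial(yz)=\partial(y)z+\sigma(y)\partial(z).
\end{equation}
The map $\partial$ lowers degrees by $(m,a)$, so
$\partial\sigma=q\sigma\partial$. It sends $K_{\leq m}$ into $\Bbbk$, with
$\partial(x)=1$. As $K_{\leq m}$ generates $K$, \eqref{E4.1.1} shows that
$\partial(K)\subseteq K$.

Put $K'=\ker\partial$. This is a proper $(\NN\times A)$-graded subalgebra
of $K$. It is $G$-stable because
$\partial(g\cdot y)=\psi(g)\,g\cdot\partial(y)$. Coassociativity gives
$(\partial\otimes\id)\Delta=\Delta\partial$, so
$\Delta(K')\subseteq K'\otimes R$.

Let $N$ be the order of $q$ if $q\neq1$, and let $N=p$ if $q=1$. For
$0<i<N$ we have $(i)_q:=1+q+\dots+q^{i-1}\neq0$ and $\binom Ni_q=0$. The
$q$-Leibniz rule \cite{Go},
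$$\partial^N(yz)=\sum_{i=0}^N\binom Ni_q
\sigma^{N-i}\partial^i(y)\,\partial^{N-i}(z),$$
thus shows that $\partial^N$ is a $\sigma^N$-derivation. It kills
$K_{\leq m}$ since $N\geq2$, and so $\partial^N=0$. For $y\in K'$ and
$i<N$ we have $\partial^i(yx^i)=(i)_q!\,\sigma^i(y)$. Therefore
$\ker\partial^{i+1}=\ker\partial^i\oplus K'x^i$, and
\begin{equation}
\label{E4.1.2}\tag{E4.1.2}
K=K'\oplus K'x\oplus\dots\oplus K'x^{N-1}.
\end{equation}
In particular $K'$ is infinite dimensional.

By \eqref{E4.1.2}, the right ideal $K'^+K$ has finite codimension in $K$,
so it is finitely generated. Hence $K'^+K=JK$ for a finitely generated
graded right ideal $J$ of $K'$. Intersecting with $K'$ and using
\eqref{E4.1.2} gives $K'^+=J$. So $K'$ is affine, and it is admissible.
\end{proof}

\begin{theorem}
\label{thm4.2}
Let $R$ be an affine connected graded Hopf algebra in $\YD_G$. If $R^*$
is noetherian, then $R$ is finite dimensional.
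\end{theorem}

\begin{proof}
If $R$ is infinite dimensional then it is admissible. Lemma \ref{lem4.1}
gives an infinite strictly descending chain of graded right coideals of
$R$. Their annihilators form a strictly ascending chain of one-sided
ideals of $R^*$.
\end{proof}

\subsection{Consequences}
In view of (P2) and (P3), Theorem \ref{thm0.1} is the case $R=\BB(V)$ of
the following result.

\begin{corollary}
\label{cor4.3}
Let $R$ be a connected graded Hopf algebra in $\YD_G$ such that $R$ and
$R^*$ are affine. Then the following are equivalent.
\begin{enumerate}
\item[(1)] $R$ is finite dimensional.
\item[(2)] $\GKdim R<\infty$.
\item[(3)] $R$ is noetherian.
\end{enumerate}
\end{corollary}

\begin{proof}
Clearly (1) implies (2), and (2) implies (3) by Theorem \ref{thm3.2}.
Theorem \ref{thm4.2}, applied to $R^*$, shows that (3) implies (1).
\end{proof}

Now let $V$ be a finite dimensional Yetter-Drinfeld module over an
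abelian group $\Gamma$, defined over a field $F$. Its \emph{support} is
the finite set of those $g\in\Gamma$ with $V_g\neq0$. Choose a
homogeneous basis of $V$, and a finitely generated subring $\mathcal O$
of $F$ containing the matrix entries of $g^{\pm1}$ for all $g$ in the
support. For a maximal ideal $\mathfrak m$ of $\mathcal O$, the field
$\mathcal O/\mathfrak m$ is finite. Reducing the matrices defines a
Yetter-Drinfeld module $V_{\mathfrak m}$ over the group generated by the
support, which we call a \emph{reduction} of $V$.

\begin{corollary}
\label{cor4.4}
Keep the above notation, and assume that $\GKdim\BB(V)<\infty$.
\begin{enumerate}
\item[(1)] Suppose that $F=\Bbbk$ and that the eigenvalues on $V$ of the
elements of the support are roots of unity, as is always the case when
$\Bbbk=\overline{\mathbb F}_p$. Then $\BB(V)$ is finite dimensional.
\item[(2)] For any $F$, every reduction $V_{\mathfrak m}$ has a finite
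dimensional Nichols algebra.
\end{enumerate}
\end{corollary}

\begin{proof}
(1) Each element of the support has a power which is unipotent on $V$,
so it acts with finite order. The support therefore generates a finite
abelian subgroup of $GL(V)$. Over this group $V$ is a Yetter-Drinfeld
module with the same braiding, and Corollary \ref{cor4.3} applies.

(2) The rank of the quantum symmetrizer cannot increase on reduction, and
it is unchanged by field extension. By (P2), $\BB(V_{\mathfrak m})$ has
polynomial growth. Apply (1) over the algebraic closure of
$\mathcal O/\mathfrak m$.
\end{proof}

There is also a formulation for pointed Hopf algebras.

\begin{corollary}
\label{cor4.5}
Let $H$ be a pointed Hopf $\Bbbk$-algebra whose group of grouplike
elements is $G$, and let $\gr H$ be the graded algebra associated to the
coradical filtration. If $\gr H$ is affine and $\GKdim H<\infty$, then
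$H$ is finite dimensional.
\end{corollary}

\begin{proof}
Write $\gr H=R\#\Bbbk G$. Then $R$ is affine. Its primitive elements all
have degree $1$, so $R^*$ is generated in degree $1$; see \cite{AS}.
Also $\GKdim R\leq\GKdim\gr H\leq\GKdim H$ by \cite[Lemma 6.5]{KL}. Now
use Corollary \ref{cor4.3}.
\end{proof}

\section{Comments and questions}
\label{sec5}

\subsection{The hypotheses}
If $q\in\Bbbk^\times$ is not a root of unity, the Nichols algebra of the
one-dimensional braiding $q$ is $\Bbbk[x]$. So the condition on
eigenvalues in Corollary \ref{cor4.4}(1) is needed. Both affineness
assumptions in Corollary \ref{cor4.3} are needed too, even when $G$ is
trivial. The algebra $\Bbbk[x]$, with $x$ primitive, is noetherian and
infinite dimensional, while its graded dual has polynomial growth and is
not noetherian.

\subsection{Reduction modulo $p$}
Reduction modulo $p$ is used in \cite{HMV} to show that certain Nichols
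algebras in characteristic $0$ are infinite dimensional. The proof of
Corollary \ref{cor4.4}(2) shows that such an argument can give more.
Suppose that a reduction of $V$ to characteristic $p$ is a
Yetter-Drinfeld module over a group as in \S\ref{sec3.2}, and that its
Nichols algebra is infinite dimensional. Then $\GKdim\BB(V)=\infty$.

Corollary \ref{cor4.4} gives no bound on the dimensions of the
reductions. The polynomial algebras and the Jordan plane suggest what to
expect.

\begin{question}
Let $V$ be as in Corollary \ref{cor4.4}, with $F$ a number field, and
suppose that the support acts with roots of unity as eigenvalues. Does
$\log_p\dim\BB(V_{\mathfrak m})$ tend to $\GKdim\BB(V)$ as the
characteristic $p$ of $\mathcal O/\mathfrak m$ tends to infinity?
\end{question}

\subsection{Arbitrary finite groups}
\label{sec5.3}
The hypothesis on $G$ was used to reach diagonal braidings in Theorem
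\ref{thm3.2}, and to find the eigenvector $\phi$ in Lemma \ref{lem4.1}.
For a general finite group, the single operator $\partial$ in that lemma
would have to be replaced by the action of the Nichols algebra of a simple
Yetter-Drinfeld module. We do not know that this algebra is finite
dimensional when its growth is polynomial.

\begin{question}
Does Theorem \ref{thm0.1} hold for every finite group $G$? In particular,
does it hold for every simple Yetter-Drinfeld module over $\Bbbk G$?
\end{question}

\end{document}
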